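\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theo}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{rem}[theo]{Remark}
\newtheorem{hyp}[theo]{Hypothesis}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\pf}[1]{\medskip\noindent\textbf{Proof of #1.}}
\newcommand{\epf}{\hfill$\square$\medskip}

\begin{document}

\title{Sharp concentration and logarithmic equilibration for partially hyperbolic random dynamics on Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A positive diagonal matrix with a centered random perturbation of size $\lambda$ acts on the $q$-dimensional subspaces of $\mathbb{C}^L$. Let $\eta$ be a macroscopic relative gap of the matrix and $\beta$ the strength with which the perturbation couples to its most expanding directions. If $\lambda^2/(\beta\eta)$ is small, the expected weight of the subspace beyond the gap is shown to be at most $(1+o(1))\,q\lambda^2/\eta$ after a time logarithmic in $\lambda$, for every initial subspace. This improves a theorem of De Moor, Dorsch and Schulz-Baldes, which required $q\lesssim\lambda^{-1/5}$, small microscopic gaps and a time larger than $q^2\lambda^{-2}$. Examples show that the constant $1$ and the logarithmic time are optimal. The result extends to martingale difference perturbations, and in this class the smallness condition is optimal as well.
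\end{abstract}

\section{Overview}

This paper is about the motion of $q$-dimensional subspaces of $\mathbb{C}^L$ under the random matrices
\begin{equation}\label{eq-T}
\cT_n=e^{\lambda\cP_n}\cR\,,\qquad \cR=\operatorname{diag}(\kappa_L,\dots,\kappa_1)\,,\qquad \kappa_1\geq\dots\geq\kappa_L>0\,,
\end{equation}
where the $\cP_n$ are centered with $\|\cP_n\|\leq1$, and $\lambda>0$ is small. Neighboring entries of $\cR$ may be much closer to each other than $\lambda$, so there need not be any invariant cone. Still, one expects the subspace $Q_T$ reached at time $T$ to carry only a small weight $\dd(Q_T)$ on the directions that are separated from the most expanding ones by a relative gap $\eta$.

For $q=1$ and rotationally invariant perturbations, a bound of this kind is due to Dorsch and Schulz-Baldes \cite{DS}. The strongest result known to us is the main theorem of De Moor, Dorsch and Schulz-Baldes \cite{DDS}. For i.i.d.\ perturbations with coupling strength $\beta>0$, it gives
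\begin{equation}\label{eq-old}
\E\,\dd(Q_T)\leq 10\,\frac{q\lambda^2}{\eta}\qquad\text{for}\quad T\geq\frac{4q^2\vartheta}{\beta\lambda^2}\,,\qquad\vartheta=\log(2^{-54/5}\lambda^{-1})\,,
\end{equation}
provided that $\lambda<2^{-13}$ and
\begin{equation}\label{eq-oldhyp}
\vartheta\lambda\leq2^{-17}\beta^{8/3}\eta^{-1/3}\,,\qquad q^5\vartheta\lambda\leq2^{-36}\beta\eta^3\,,\qquad 1-\kappa_{I+1}^2/\kappa_I^2<16\lambda\,,
\end{equation}
the last for all indices $I$ within the gap. The authors of \cite{DDS} conjecture that the last condition is superfluous. They attribute the factor $q^2$ to their induction over the dimension and suggest looking for an argument that treats the whole subspace at once. Such an argument is given here. It replaces \eqref{eq-oldhyp} by the single condition $\lambda^2\leq c\beta\eta$, lowers the time to $C(\beta\eta)^{-1}\log(\eta/\lambda^2)$, and yields the optimal constant in \eqref{eq-old}.

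Related estimates exist for Oja's algorithm in streaming principal component analysis \cite{AL,HNW,GKTY}. In particular, the gap-free error in \cite{AL} is the analogue of $\dd$. Those analyses rely on a random or otherwise non-degenerate start, whereas here the initial subspace is arbitrary and the bound holds at all later times with fixed $\lambda$. Two general ideas are borrowed from elsewhere. The trace of an inverse with a slowly moving barrier is the potential of Batson, Spielman and Srivastava \cite{BSS}. Drift inequalities expressing repulsion from an unstable subspace are familiar from the use of Margulis functions, see {\it e.g.} \cite{AEV}.

The rest of this overview explains the mechanism for vectors, states the main result, tests it on toy models and applies it to Lyapunov exponents.

\subsection{Heuristics for vectors}

Suppose that a unit vector $v$ has no component in the most expanding directions. Each step feeds a mass of at least about $\beta\lambda^2$ into them on average. Once this mass exceeds $\lambda^2/\eta$, its amplification by $\cR$ is stronger than the fluctuations. Hence $v$ should escape at a rate of order at least $\beta\eta$. There is no need to wait for a mass of order $1$ to be transported by diffusion.

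To detect the escape, take an increasing function $A$ of $\cR$ which rises from $1$ to a height of order $\eta/\lambda^2$ across the gap. Then $\langle v,Av\rangle^{-1}$ is of order $1$ before the escape and small afterwards. Its version for subspaces is the trace of the inverse of the compression of $A$. This trace counts all directions that have not yet escaped, and it makes an induction over $q$ unnecessary.

\subsection{Dynamics and distance on the Grassmannian}

Subspaces are identified with orthogonal projections $Q$ of rank $q$, and $Q^\perp=1-Q$. A frame of $Q$ is a matrix $\Phi\in\mathbb{C}^{L\times q}$ with $\Phi^*\Phi=1$ and $\Phi\Phi^*=Q$. For invertible $M$, let $M\cdot Q$ be the projection onto $M\operatorname{Ran}Q$. The dynamics is $Q_n=\cT_n\cdot Q_{n-1}$.

Label the standard basis so that $\cR e_I=\kappa_Ie_I$. As in \cite{DDS}, fix a partition $L=L_\fa+L_\fb+L_\fc$ with $L_\fa\geq1$, $L_\fb\geq0$ and $L_\fc\geq q$. Let $\hat P_\fc$ project onto the span of $e_1,\dots,e_{L_\fc}$, and let $\hat P_\fa$ project onto the span of the $e_I$ with $I>L_\fb+L_\fc$. The quantity to be bounded is
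$$
\dd(Q)=\tr(\hat P_\fa Q)\,.
$$

\subsection{Main result}

\begin{hyp}[Macroscopic gap]\label{hyp-R}
The number $\eta\in(0,1)$ satisfies $\kappa_I^2\leq(1-\eta)\kappa_{L_\fc}^2$ for all $I>L_\fb+L_\fc$.
\end{hyp}

Let $\beta\in(0,1]$. Call the law of a random matrix $\cP$ {\it $\beta$-coupling} if $\|\cP\|\leq1$ almost surely, $\E\,\cP=0$ and
\begin{equation}\label{eq-beta}
\E\,\|(\hat P_\fc-W)\cP v\|^2\geq\beta\,\|v\|^2
\end{equation}
for all $v$ with $\hat P_\fc v=0$ and all projections $W\leq\hat P_\fc$ of rank $q-1$.

\begin{hyp}[Coupling]\label{hyp-P}
For every $n$, the conditional law of $\cP_n$ given $\cP_1,\dots,\cP_{n-1}$ is almost surely $\beta$-coupling.
\end{hyp}

The first two hypotheses of \cite{DDS} are the special case in which the $\cP_n$ are i.i.d.\ and $\eta=1-\kappa^2_{L_\fb+L_\fc}/\kappa^2_{L_\fc}$.

\begin{theo}\label{theo-main}
Assume Hypotheses~\ref{hyp-R} and~\ref{hyp-P}. Let $\theta\in(0,1]$ and
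\begin{equation}\label{eq-small}
\lambda^2\leq2^{-78}\,\theta^7\,\beta\,\eta\,.
\end{equation}
Then every initial projection $Q_0$ of rank $q$ satisfies
\begin{equation}\label{eq-main}
\E\,\dd(Q_T)\leq(1+\theta)\,\frac{q\lambda^2}{\eta}\qquad\text{for all}\quad T\geq T_1:=\frac{2^{26}}{\theta\beta\eta}\,\log\frac{\eta}{\lambda^2}\,.
\end{equation}
\end{theo}

\begin{rem}{\rm
The powers of $2$ are not optimized. They are spelled out so that one can see that the case $\theta=1$ contains \eqref{eq-old}. Indeed, as $\vartheta\geq1$, the second condition in \eqref{eq-oldhyp} gives $\lambda\leq2^{-36}$. Hence $\vartheta\geq16$ and $\lambda\leq2^{-40}\beta\eta^3$. This implies \eqref{eq-small} and also $T_1\leq\beta^{-1}\lambda^{-2}$.
\hfill$\diamond$}
\end{rem}

\begin{rem}{\rm
In the i.i.d.\ case one may integrate \eqref{eq-main} over $Q_0$. Every invariant probability measure $\mu$, and in particular the Furstenberg measure, therefore obeys $\int\dd\,d\mu\leq(1+\theta)q\lambda^2/\eta$.
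\hfill$\diamond$}
\end{rem}

\begin{rem}{\rm
Neither \eqref{eq-small} nor $T_1$ involves $q$ or $L$, except through $\beta$ and $\eta$. For Haar distributed unitaries $\cP_n$ one has $\beta=(L_\fc-q+1)/L$. So $q$ may grow proportionally to $L$ while $\lambda$ and $T_1$ stay fixed.
\hfill$\diamond$}
\end{rem}

\subsection{Toy models and optimality}

The following models are constructed in Appendix~\ref{app-toy}. In all of them $\eta=1-\kappa^2_{L_\fb+L_\fc}/\kappa^2_{L_\fc}$.

\begin{prop}\label{prop-opt}
There are models satisfying Hypotheses~\ref{hyp-R} and~\ref{hyp-P}, with suitable initial conditions, that have the following properties.
\begin{enumerate}
\item[{\rm(i)}] For all $q$ and $\eta$, there is an i.i.d.\ model with
$$\lim_{\lambda\to0}\ \liminf_{T\to\infty}\ \lambda^{-2}\,\E\,\dd(Q_T)=q/\eta\,.$$
\item[{\rm(ii)}] For $q=1$, $\beta\leq\frac16$ and $\eta\leq\frac12$, there is an i.i.d.\ model in which $\lambda^2\leq c\eta$ and $\E\,\dd(Q_T)\leq2\lambda^2/\eta$ force $T\geq c\max\{\beta^{-1},\eta^{-1}\}\log(\eta/\lambda^2)$. Here $c>0$ is universal.
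\item[{\rm(iii)}] For $q=1$, $\lambda\leq1$ and all $\eta$ and $T$, there is an i.i.d.\ model with $\lambda^2=64\beta$ and $\dd(Q_T)\geq\frac12$ almost surely.
\item[{\rm(iv)}] For $q=1$ and $\lambda^2\leq\eta\leq\frac12$, there is a model with $\lambda^2=128\beta\eta$ and $\dd(Q_T)\geq\frac12$ almost surely for all $T$.
\end{enumerate}
\end{prop}

By (i), the factor $1+\theta$ cannot be replaced by a number below $1$. By (iv), the condition $\lambda^2\leq c\beta\eta$ is optimal up to the value of $c$. Now restrict to i.i.d.\ perturbations, and let $\theta$ and the macroscopic gap $\eta$ be fixed. Then (ii) and (iii) show that $T_1$ and \eqref{eq-small} both have the optimal order in $\lambda$ and $\beta$.

\subsection{A bound on Lyapunov exponents}

For i.i.d.\ matrices, the Lyapunov exponents are given by $\gamma_1+\dots+\gamma_q=\lim_N\frac1N\E\log\|\Lambda^q(\cT_N\cdots\cT_1)\|$.

\begin{coro}\label{coro-lyap}
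Let the $\cP_n$ be i.i.d.\ with a $\beta$-coupling law, and let $\lambda^2\leq2^{-79}\beta$. Then, with a universal constant $C$,
$$
\frac1q\sum_{j=1}^q\gamma_j\;\geq\;\log\kappa_{L_\fc}-C\lambda^2\Big(\frac1\beta+\log\frac1\lambda+\log\frac{\kappa_{L_\fc}}{\kappa_L}\Big)\,.
$$
\end{coro}

The corresponding bound in \cite{DDS} has the smaller leading term $\log\kappa_{L_\fb+L_\fc}$, and it assumes \eqref{eq-oldhyp}, irreducibility and contraction. The proof of the corollary is in Appendix~\ref{app-lyap}.

\subsection{Limitations}

Two questions are left open when $\beta$ and $\eta$ tend to $0$ simultaneously. The first is where the equilibration time lies between $T_1$ and the bound in Proposition~\ref{prop-opt}(ii). The second is whether independence allows one to relax \eqref{eq-small}, since the model in (iv) is not i.i.d. Moreover, no new estimate on $\beta$ is given here. For the Toeplitz model of \cite{DDS}, which is motivated by the Anderson model, the dependence of $\beta$ on $q$ therefore still limits the range of $q$.

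\section{Outline of the proof}

This section states the intermediate results and derives Theorem~\ref{theo-main} from them. They are proved in Section~\ref{sec-proofs}. The assumptions of the theorem are in force in both sections.

\subsection{Ramps and potentials}

Multiplying $\cR$ by a scalar does not change the dynamics, so let $\kappa_{L_\fc}=1$. Put $Y=\log\cR^2$. A function $A$ on $\mathbb{R}$ is identified with the matrix $A(Y)$. Let $\Pi_x$ be the spectral projection of $Y$ for $(-\infty,x]$, and set $\dd_x(Q)=\tr(\Pi_xQ)$. Then $\dd\leq\dd_{\log(1-\eta)}$, and the proof will bound this larger quantity.

Fix a width, a height and a rate by
$$
w=2^{-8}\theta\eta\,,\qquad h=2^{-10}w\lambda^{-2}\,,\qquad r=\tfrac18\beta\lambda^2h=2^{-13}\beta w\,.
$$
Due to \eqref{eq-small},
\begin{equation}\label{eq-sizes}
h\geq\beta h\geq2^{60}\theta^{-6}\,,\qquad\lambda^2h\leq2^{-18}\,.
\end{equation}
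Let $\phi$ be the continuous function which equals $1$ on $(-\infty,0]$, is given by $\phi(s)=h^{s/w}$ on $[0,\frac34w]$, is affine on $[\frac34w,w]$ and equals $h$ on $[w,\infty)$. It is non-decreasing, with Lipschitz constant at most $4h/w=2^{-8}\lambda^{-2}$. The {\it ramps} are its translates
$$
A_z(y)=\phi(y-z+w)\,,\qquad z\leq0\,.
$$
Thus $A_z=1$ below $z-w$ and $A_z=h$ above $z$. In particular, $A_z\geq h\hat P_\fc$.

For a matrix $A$ with $1\leq A\leq h$, a frame $\Phi$ of $Q$ and an orthogonal projection $\Pi$, set
$$
U=\Phi^*A\Phi\,,\qquad G=U^{-1}\,,\qquad E=G\Phi^*AQ^\perp=G\Phi^*A-\Phi^*\,,
$$
and
$$
F=\tr G\,,\quad\widehat F=F-\frac qh\,,\quad S=\tr G^2\,,\quad D=\|E\|_2^2\,,\quad\Psi=\tr(\Phi^*\Pi\Phi\,G)\,.
$$
Here $\|\cdot\|_2$ is the Hilbert--Schmidt norm. These five numbers do not depend on the frame, and they are written $F_A(Q)$ etc.\ when necessary. The eigenvalues of $U$ are denoted by $u_1(A,Q)\leq\dots\leq u_q(A,Q)$. They lie in $[1,h]$, so that $0\leq\widehat F\leq q$ and $S\leq F$. If the columns of $X$ form any basis of $\operatorname{Ran}Q$, then
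\begin{equation}\label{eq-X}
F=\tr\big[X^*X(X^*AX)^{-1}\big]\,,\qquad\Psi=\tr\big[X^*\Pi X(X^*AX)^{-1}\big]\,.
\end{equation}

\subsection{The effect of the perturbation}

\begin{lemma}\label{lem-noise}
Let $\cP$ have a $\beta$-coupling law and let $1\leq A\leq h$. With all right-hand sides evaluated at $Q$,
\begin{equation}\label{eq-noisePsi}
\E\,\Psi(e^{\lambda\cP}\cdot Q)\leq\Psi+\lambda^2\big((1+2\lambda)\sqrt F+2\sqrt\Psi+5\sqrt D\,\big)^2\,.
\end{equation}
If moreover $A\geq h\hat P_\fc$, then
\begin{equation}\label{eq-noiseF}
\E\,F(e^{\lambda\cP}\cdot Q)\leq F+16\lambda^2(F+D)-rS\,.
\end{equation}
\end{lemma}

The essential point is that the large height $h$ enters the gain $rS$, but not the coefficients of the error terms.

\subsection{Contraction estimates}

The action of $\cR$ is split into two halves. One half pays for the error term $D$.

\begin{lemma}\label{lem-diss}
Let $A$ be a ramp and $Q'=\cR^{1/2}\cdot Q$. Then $u_j(A,Q')\geq u_j(A,Q)$ for all $j$, and
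$$
F(Q')+32\lambda^2D(Q')\leq F(Q)\,.
$$
\end{lemma}

The gain $rS$ is weak for directions with $u_j\gg1$. This is remedied by moving the ramp in each step by the distance $\tau$ defined by $h^{\tau/w}=1+2r$, and by using the other half of $\cR$.

\begin{lemma}\label{lem-shift}
Let $u_j=u_j(A_z,Q)$ and $u_j^+=u_j(A_{z-\tau},\cR^{1/2}\cdot Q)$. Then $u_j^+\geq u_j$. If $u_j\leq\frac13\sqrt h$, then even $u_j^+\geq u_j+r(u_j-1)$.
\end{lemma}

\subsection{The bootstrap}

Let $n_1=\lceil4r^{-1}\log h\rceil$ and $n_2=\lceil4w^{-1}\log h\rceil$. Moving a ramp for $n_1$ steps turns a bound on $\dd_z$ into a better bound on $\widehat F$.

\begin{prop}\label{prop-A}
Let $z\leq0$ and suppose that $\E\,\dd_z(Q_n)\leq\rho q$ for all $n\geq n_0$. Then $A=A_{z-10w}$ satisfies
$$
\E\,\widehat F_A(Q_n)\leq\Big(\frac{6\rho}{\sqrt h}+\frac{257}{\beta h^2}\Big)\,q\qquad\text{for all }n\geq n_0+n_1\,.
$$
\end{prop}

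Flattening the ramp for at most $n_2$ steps leads back from $\widehat F$ to $\dd_x$.

\begin{prop}\label{prop-B}
Let $A=A_z$ and suppose that $\E\,\widehat F_A(Q_n)\leq fq$ for all $n\geq n_0$. Let $x\leq z-2w$ and $\eta'=1-e^{x-z+w}$. Then
$$
\big(q^{-1}\,\E\,\dd_x(Q_T)\big)^{1/2}\leq(1+h^{-1/4})\frac{\lambda}{\sqrt{\eta'}}+4\sqrt f\qquad\text{for all }T\geq n_0+n_2\,.
$$
\end{prop}

Note that here $\eta'\geq1-e^{-w}\geq w/2$, and therefore
\begin{equation}\label{eq-etaprime}
\lambda^2/\eta'\leq2^{-9}h^{-1}\,.
\end{equation}

\subsection{Proof of the main result}

\pf{Theorem~\ref{theo-main}} We first claim that, for $i=0,\dots,4$,
\begin{equation}\label{eq-boot}
\E\,\dd_{-12iw}(Q_n)\leq h^{-i/4}q\qquad\text{for all }n\geq i(n_1+n_2)\,.
\end{equation}
This is trivial for $i=0$. Suppose it holds for some $i\leq3$. Apply Proposition~\ref{prop-A}, and then Proposition~\ref{prop-B} with $x=-12(i+1)w$. By \eqref{eq-etaprime} and \eqref{eq-sizes}, all $n\geq(i+1)(n_1+n_2)$ satisfy
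$$
q^{-1}\,\E\,\dd_x(Q_n)\leq\frac{2^{-7}}{h}+32\Big(6h^{-i/4-1/2}+\frac{257}{\beta h^2}\Big)\leq h^{-(i+1)/4}\,.
$$
This proves \eqref{eq-boot}.

Now start from \eqref{eq-boot} with $i=4$. By Proposition~\ref{prop-A}, the assumption of Proposition~\ref{prop-B} holds with $z=-58w$ and
$$
f=6h^{-3/2}+\frac{257}{\beta h^2}\leq\frac{7}{h\sqrt{\beta h}}\leq7\cdot2^{-12}\,\theta^2\,\frac{\lambda^2}{\eta}\,.
$$
Hence $4\sqrt f\leq\frac\theta6\lambda/\sqrt\eta$. Take $x=\log(1-\eta)\leq-60w$. Since $(1-\eta)e^{59w}\leq1$,
$$
\eta'=1-(1-\eta)e^{59w}\geq\eta-59w\geq(1-\tfrac\theta4)\,\eta\,.
$$
By \eqref{eq-sizes}, $(1+h^{-1/4})(1-\frac\theta4)^{-1/2}\leq1+\frac\theta6$. Therefore
$$
\E\,\dd_x(Q_T)\leq(1+\tfrac\theta3)^2\,\frac{q\lambda^2}\eta\leq(1+\theta)\,\frac{q\lambda^2}\eta\qquad\text{for }T\geq5(n_1+n_2)\,.
$$
Finally, $5(n_1+n_2)\leq2^{18}(\beta w)^{-1}\log h\leq T_1$.
\epf

\section{Proofs}\label{sec-proofs}

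\pf{Lemma~\ref{lem-noise}} \underline{\it Step 1. Graph representation.} Put $M=e^{\lambda\cP}-1$. The range of $e^{\lambda\cP}\cdot Q$ is spanned by the columns of
$$
X=\Phi+Z\,,\qquad Z=Q^\perp M\Phi\,(1+\Phi^*M\Phi)^{-1}\,.
$$
From $\|M\|\leq e^\lambda-1$ and $\|M-\lambda\cP\|\leq e^\lambda-1-\lambda$ one gets
\begin{equation}\label{eq-Z}
\|Z-\lambda Q^\perp\cP\Phi\|\leq2\lambda^2\,,\qquad\|\E Z\|\leq2\lambda^2\,,\qquad\|Z\|\leq(1+2\lambda)\lambda\,.
\end{equation}
Moreover $EE^*\leq G\Phi^*A^2\Phi G\leq hG\leq h$. So $N=EZ$ has norm at most $2^{-8}$, by \eqref{eq-sizes}. With $V=(1+N)^{-1}=1-NV=1-VN$, it follows that
\begin{equation}\label{eq-N}
\|V^{\pm1}\|\leq1.01\,,\qquad\|ZV\|\leq1.1\lambda\,,\qquad\|N\|_2\,,\ \|NV\|_2\leq1.1\lambda\sqrt D\,.
\end{equation}
Introduce the Schur complement $A_Q=A-A\Phi G\Phi^*A$. It satisfies $0\leq A_Q\leq h$ and $A_Q\Phi=0$. As $\Phi^*AZ=UN$, completing the square gives
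$$
X^*AX=(1+N)^*U(1+N)+Z^*A_QZ\,.
$$
The matrix $\Gamma=V^*Z^*A_QZV$ obeys $0\leq G^{1/2}\Gamma G^{1/2}\leq1$. Since $(1+t)^{-1}\leq1-t/2$ on $[0,1]$,
$$
(X^*AX)^{-1}=V(U+\Gamma)^{-1}V^*\leq V\big(G-\tfrac12G\Gamma G\big)V^*\,.
$$
Insert this into \eqref{eq-X} and use $V^*X^*XV\geq V^*V\geq\frac34$. The result is
\begin{align}
\Psi(e^{\lambda\cP}\cdot Q)&\leq\|\Pi XVG^{1/2}\|_2^2\,,\label{eq-Psi1}\\
F(e^{\lambda\cP}\cdot Q)&\leq\|XVG^{1/2}\|_2^2-\tfrac38\|A_Q^{1/2}ZVG\|_2^2\,.\label{eq-F1}
\end{align}

\noindent\underline{\it Step 2. The error terms.} The matrix $B=XV-\Phi$ can be written in two ways:
$$
B=Z-XNV=Z-\Phi EZ-ZVN+\Phi NVN\,.
$$
By \eqref{eq-Z} and \eqref{eq-N}, the first expression gives
$$
\|BG^{1/2}\|_2\leq(1+2\lambda)\lambda\sqrt F+1.2\lambda\sqrt D\,.
$$
Estimate the four terms of the second expression by the Cauchy--Schwarz inequality, using $\|\Pi\Phi G^{1/2}\|_2=\sqrt\Psi$, $\|G\|_2\leq\|G^{1/2}\|_2=\sqrt F$ and $\|G\|\leq1$. This gives
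$$
|\E\tr(G\Phi^*\Pi B)|\leq\lambda^2\big(2\sqrt{F\Psi}+2\sqrt{FD}+1.21\sqrt{FD}+1.21D\big)\,.
$$
Expanding the square now shows
\begin{equation}\label{eq-square}
\E\,\|\Pi XVG^{1/2}\|_2^2\leq\Psi+\lambda^2\big((1+2\lambda)^2F+4\sqrt{F\Psi}+9\sqrt{FD}+4D\big)\,.
\end{equation}
Together with \eqref{eq-Psi1}, this implies \eqref{eq-noisePsi}. For $\Pi=1$ one has $\Psi=F$, and \eqref{eq-square} yields
\begin{equation}\label{eq-loss}
\E\,\|XVG^{1/2}\|_2^2\leq F+\lambda^2(10F+9D)\,.
\end{equation}

\noindent\underline{\it Step 3. The gain.} Assume $A\geq h\hat P_\fc$. Choose the frame $\Phi=(v_1,\dots,v_q)$ such that $U=\operatorname{diag}(u_1,\dots,u_q)$. Then $h\|\hat P_\fc v_j\|^2\leq u_j$. Let $E_j$ be the $j$th row of $E$.

Fix $j$. Pick a projection $W\leq\hat P_\fc$ of rank $q-1$ whose range contains $\hat P_\fc v_i$ for all $i\neq j$. Then $\widetilde W=\hat P_\fc-W$ annihilates these $v_i$, and $A\geq h\widetilde W$. For $\|\xi\|\leq1$ one has
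$$
\|A_Q^{1/2}\xi\|=\|A^{1/2}(\xi-\Phi t)\|\qquad\text{with}\quad t=G\Phi^*A\xi=(\Phi^*+E)\xi\,,
$$
and $|t_j|\leq1+\|E_j\|$. Consequently
$$
\|A_Q^{1/2}\xi\|\geq\sqrt h\,\|\widetilde W(\xi-t_jv_j)\|\geq\sqrt h\,\|\widetilde W\xi\|-(1+\|E_j\|)\sqrt{u_j}\,.
$$
This is used for $\xi=\cP v_j$. By \eqref{eq-beta} applied to $\hat P_\fc^\perp v_j$,
$$
\big(\E\|\widetilde W\cP v_j\|^2\big)^{1/2}\geq\sqrt\beta\,\|\hat P_\fc^\perp v_j\|-\|\hat P_\fc v_j\|\geq\sqrt\beta-2\sqrt{u_j/h}\,.
$$
Hence
$$
\sqrt{\beta h}\leq\big(\E\|A_Q^{1/2}\cP v_j\|^2\big)^{1/2}+(3+\|E_j\|)\sqrt{u_j}\,.
$$
Divide by $u_j\geq1$ and take the $\ell^2$-norm over $j$:
$$
\sqrt{\beta hS}\leq\big(\E\|A_Q^{1/2}\cP\Phi G\|_2^2\big)^{1/2}+3\sqrt F+\sqrt D\,.
$$
Since $A_Q^{1/2}Q=0$, the bounds \eqref{eq-Z}, \eqref{eq-N} and \eqref{eq-sizes} give
$$
\|A_Q^{1/2}(\lambda\cP\Phi-ZV)G\|_2\leq\sqrt h\,\|(\lambda Q^\perp\cP\Phi-Z+ZVN)G\|_2\leq2^{-8}\lambda(\sqrt F+\sqrt D)\,.
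$$
Thus $J=(\E\|A_Q^{1/2}ZVG\|_2^2)^{1/2}$ satisfies $\lambda\sqrt{\beta hS}\leq J+3.1\lambda\sqrt F+1.1\lambda\sqrt D$. Squaring leads to
$$
\tfrac38J^2\geq rS-\lambda^2(4F+D)\,.
$$
Combined with \eqref{eq-F1} and \eqref{eq-loss}, this proves \eqref{eq-noiseF}.
\epf

The next two proofs use two standard facts about the Rayleigh quotients $\langle A\rangle_v=\langle v,Av\rangle/\|v\|^2$. First, if $A$ and $\sigma>0$ are non-decreasing functions, Chebyshev's correlation inequality gives
\begin{equation}\label{eq-cheb}
\langle A\rangle_{\sigma^{1/2}v}=\langle A\sigma\rangle_v/\langle\sigma\rangle_v\geq\langle A\rangle_v\,.
\end{equation}
Second, if $M$ is invertible and $\chi$ is non-decreasing, the min-max principle gives
\begin{equation}\label{eq-minmax}
\langle A'\rangle_{Mv}\geq\chi(\langle A\rangle_v)\ \text{ for all }v\neq0\quad\Longrightarrow\quad u_j(A',M\cdot Q)\geq\chi(u_j(A,Q))\,.
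\end{equation}

\pf{Lemma~\ref{lem-diss}} The first claim follows from \eqref{eq-cheb} and \eqref{eq-minmax}, as $\cR=e^{Y/2}$. For the second, put $\delta=32\lambda^2$. Then $\delta A\leq\frac12$, and $\delta A$ has Lipschitz constant at most $\frac18$. So $\sigma(y)=e^{y/2}(1-\delta A(y))$ is positive and non-decreasing. By \eqref{eq-cheb} and \eqref{eq-minmax}, the projection
$$
Q''=\sigma^{1/2}\cdot Q=(1-\delta A)^{1/2}\cdot Q'
$$
satisfies $F(Q'')\leq F(Q)$.

Let $\Phi$, $U$, $E$ refer to $Q'$, and set $K=1-\delta U$. Then $\Phi^*A^2\Phi=U^2+UEE^*U$. So \eqref{eq-X} with $X=(1-\delta A)^{1/2}\Phi$ reads
$$
F(Q'')=\tr\big[K(UK-\delta UEE^*U)^{-1}\big]\,.
$$
For matrices $0\leq\Delta<H$ one has $(H-\Delta)^{-1}\geq H^{-1}+H^{-1}\Delta H^{-1}$. With $H=UK$ this gives
$$
F(Q'')\geq\tr U^{-1}+\delta\tr(K^{-1}EE^*)\geq F(Q')+\delta D(Q')\,,
$$
which concludes the proof.
\epf

\pf{Lemma~\ref{lem-shift}} As $A_{z-\tau}\geq A_z$, the first claim follows from Lemma~\ref{lem-diss}. For the second, use the variable $s=y-z+w$ and put
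$$
\alpha=\phi(s)-1\,,\qquad\alpha^+=\phi(s+\tau)-1\,,\qquad\sigma=\min\big\{1+2r,\ e^{\max\{s-w/2,\,0\}/2}\big\}\,.
$$
These functions satisfy
\begin{equation}\label{eq-pointwise}
\alpha^+\sigma\geq(1+2r)\,\alpha\,,\qquad\sigma\leq1+\frac{2r\alpha}{\sqrt h-1}\,.
\end{equation}
To check the first inequality, note that $\tau\leq r$ and $5r\leq w/4$. If $s\leq w/2+4r$, then $s+\tau\leq\frac34w$, and the definitions of $\phi$ and $\tau$ give $\alpha^+\geq(1+2r)\alpha$. If $s\geq w/2+4r$, then $\sigma=1+2r$. The second inequality holds because $\sigma=1$ for $s\leq w/2$, while $\alpha\geq\sqrt h-1$ for $s\geq w/2$.

The function $e^{y/2}/\sigma$ is non-decreasing. Hence \eqref{eq-cheb} and \eqref{eq-pointwise} imply
$$
\langle\alpha^+\rangle_{\cR^{1/2}v}\geq\langle\alpha^+\rangle_{\sigma^{1/2}v}\geq\frac{(1+2r)\,t}{1+2rt/(\sqrt h-1)}\,,\qquad t=\langle\alpha\rangle_v\,.
$$
The right-hand side is increasing in $t\geq0$, and it is at least $(1+r)t$ for $t\leq\frac13(\sqrt h-1)$. The claim follows from \eqref{eq-minmax}.
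\epf

\pf{Proposition~\ref{prop-A}} Consider one step $\cT=e^{\lambda\cP}\cR$ from a fixed $Q$, during which the ramp changes from $A^-=A_{z'}$ to $A^+=A_{z'-\tau}$, where $z'\leq z$. Let $F^\circ,S^\circ$ be the potentials of $A^+$ at $\cR^{1/2}\cdot Q$, and let $F',S',D'$ be those at $\cR\cdot Q$. Lemmas~\ref{lem-diss} and~\ref{lem-shift} give
$$
32\lambda^2D'\leq F^\circ-F'\,,\qquad S^\circ-S'\leq2(F^\circ-F')\,,\qquad F'\leq F_{A^-}(Q)\,.
$$
The middle inequality holds because each eigenvalue of $G$ decreases and lies in $[0,1]$. As $\frac12+2r\leq1$, it follows from \eqref{eq-noiseF} that
$$
\E\,F_{A^+}(\cT\cdot Q)-16\lambda^2F_{A^-}(Q)\leq F^\circ-rS^\circ\leq\sum_{j=1}^q\frac1{u_j^++r}\,.
$$
Here $u_j$ and $u_j^+$ are as in Lemma~\ref{lem-shift}, with $z'$ in place of $z$. We claim that
$$
\frac1{u_j^++r}-\frac1h\leq\frac1{1+r}\Big(\frac1{u_j}-\frac1h\Big)+\frac{3r}{\sqrt h}\Big(1-\frac{u_j}h\Big)\,.
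$$
If $u_j\leq\frac13\sqrt h$, this follows from $u_j^++r\geq(1+r)u_j$. Otherwise it follows from $u_j^+\geq u_j$ and $\frac1{u_j}-\frac1h\leq\frac3{\sqrt h}(1-\frac{u_j}h)$.

Sum over $j$, and note that $\sum_j(1-u_j/h)=\tr[Q(1-A^-/h)]\leq\dd_z(Q)$. Since $16\lambda^2=128r/(\beta h)\leq r/4$, one obtains
$$
\E\,\widehat F_{A^+}(\cT\cdot Q)\leq\Big(1-\frac r2\Big)\widehat F_{A^-}(Q)+\frac{3r}{\sqrt h}\,\dd_z(Q)+\frac{128\,rq}{\beta h^2}\,.
$$
By Hypothesis~\ref{hyp-P}, this applies to each step conditionally on the past. Start with the ramp $A_z$ at time $n-n_1\geq n_0$ and iterate $n_1$ times:
$$
\E\,\widehat F_{A_{z-n_1\tau}}(Q_n)\leq\Big(e^{-rn_1/2}+\frac{6\rho}{\sqrt h}+\frac{256}{\beta h^2}\Big)q\,.
$$
Here $e^{-rn_1/2}\leq h^{-2}$. Moreover, $n_1\leq5r^{-1}\log h$ and $\tau\leq2rw/\log h$ give $n_1\tau\leq10w$. Thus $A\geq A_{z-n_1\tau}$, and passing to $A$ can only decrease $\widehat F$.
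\epf

\pf{Proposition~\ref{prop-B}} Let $k$ be the least integer with $(1-\eta')^{-k}\geq h$. Then $k\leq2\log h/\eta'\leq n_2$. For $s=0,\dots,k$ put
$$
h_s=\min\{h,(1-\eta')^{-s}\}\,,\qquad\mu_s=\frac{h_s-1}{h-1}\,,\qquad A^{(s)}=1+\mu_s(A-1)\,.
$$
Let $F_s,D_s,\Psi_s$ be the potentials of $A^{(s)}$, with $\Pi=\Pi_x$. Potentials without index refer to $A=A^{(k)}$. All $A^{(s)}$ equal $1$ on the range of $\Pi$. As $A^{(0)}=1$ and $\Pi\leq2(1-A/h)$,
\begin{equation}\label{eq-ends}
\Psi_0=\dd_x\,,\qquad\Psi_k\leq2\widehat F\,.
\end{equation}

\noindent\underline{\it Step 1.} {\it For $s<k$ one has $\Psi_s(\cR\cdot Q)\leq\Psi_{s+1}(Q)$.} By \eqref{eq-X} with $X=e^{-x/2}\cR\Phi$,
$$
\Psi_s(\cR\cdot Q)=\tr[K_1(K_1+K_2)^{-1}]=q-\tr[K_2(K_1+K_2)^{-1}]\,,
$$
where $K_1=\Phi^*e^{Y-x}\Pi\Phi$ and $K_2=\Phi^*e^{Y-x}A^{(s)}\Pi^\perp\Phi$. This expression is increasing in $K_1$ and decreasing in $K_2$. Clearly $K_1\leq\Phi^*\Pi\Phi$. So it suffices to check that $e^{y-x}A^{(s)}(y)\geq A^{(s+1)}(y)$ for $y>x$. For $y\leq z-w$ both weights equal $1$. For $y>z-w$ one has
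$$
\frac{A^{(s+1)}(y)}{A^{(s)}(y)}\leq\frac{h_{s+1}}{h_s}\leq\frac1{1-\eta'}\leq e^{y-x}\,.
$$

\noindent\underline{\it Step 2.} {\it One has $F_s\leq hF/h_s$, $D_s\leq D$ and $\sqrt{\Psi_s}\leq\sqrt F+\sqrt D$.} The first bound follows from $A^{(s)}/h_s\geq A/h$. The second holds because the matrix $E$ associated with $A^{(s)}$ is $(1-\mu_s+\mu_sU)^{-1}\mu_sU\,E$. For the third, multiply $A\Phi G=\Phi+E^*$ by $\Pi$ to get $\Pi\Phi=\Pi\Phi G-\Pi E^*$. Hence $\sqrt{\Psi_s}\leq\|\Pi\Phi\|_2\leq\sqrt S+\sqrt D$.

\medskip
\noindent\underline{\it Step 3. The sum of the terms $D$.} Put $Q_n'=\cR\cdot Q_{n-1}$ and $\overline F=(h^{-1}+f)q$. Applying Lemma~\ref{lem-diss} twice gives $F(Q_n')+32\lambda^2D(Q_n')\leq F(Q_{n-1})$. So all $n>n_0$ satisfy $\E F(Q_n')\leq\overline F$ and, by \eqref{eq-noiseF},
$$
16\lambda^2\,\E D(Q_n')\leq\E\widehat F(Q_{n-1})-\E\widehat F(Q_n)+16\lambda^2\overline F\,.
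$$
As $\widehat F\geq0$, summation yields
\begin{equation}\label{eq-sumD}
\lambda^2\sum_{s=0}^{k-1}\E D(Q'_{T-s})\leq\frac{fq}{16}+\lambda^2k\overline F\,.
\end{equation}

\noindent\underline{\it Conclusion.} By \eqref{eq-noisePsi} and Steps 1 and 2, all $s<k$ satisfy
$$
\E\Psi_s(Q_{T-s})\leq\E\Psi_{s+1}(Q_{T-s-1})+\lambda^2\,\E\Big[\Big((1+2\lambda)\sqrt{hF/h_s}+2\sqrt F+7\sqrt D\Big)^2\Big]\,,
$$
with $F$ and $D$ evaluated at $Q'_{T-s}$. Sum over $s$. Minkowski's inequality, together with \eqref{eq-ends}, \eqref{eq-sumD} and $\sum_{s<k}h_s^{-1}\leq1/\eta'$, gives
\begin{align*}
\big(\E\,\dd_x(Q_T)\big)^{1/2}&\leq\sqrt{2fq}+(1+2\lambda)\lambda\sqrt{h\overline F/\eta'}+9\lambda\sqrt{k\overline F}+\tfrac74\sqrt{fq}\\
&\leq\big(\sqrt2+\tfrac74\big)\sqrt{fq}+(1+h^{-1/4})\,\lambda\sqrt{h\overline F/\eta'}\,.
\end{align*}
The second line uses $2\lambda+9(2h^{-1}\log h)^{1/2}\leq h^{-1/4}$, which follows from \eqref{eq-sizes}. Finally, \eqref{eq-etaprime} implies $\lambda(h\overline F/\eta')^{1/2}\leq\lambda\sqrt{q/\eta'}+2^{-4}\sqrt{fq}$, and the claim follows.
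\epf

\appendix

\section{Appendix: Toy models}\label{app-toy}

Below, $\xi_1,\xi_2,\xi_3$ are independent uniform signs, drawn anew at each step.

\pf{Proposition~\ref{prop-opt}} (i) Take $L_\fa=L_\fb=L_\fc=q$ and $\cR=\hat P_\fc+\sqrt{1-\eta}\,\hat P_\fc^\perp$. Let $J$ be a partial isometry from $\operatorname{Ran}\hat P_\fc$ onto $\operatorname{Ran}\hat P_\fa$, and let $\mathcal U$ be an independent Haar unitary. The law of
$$
\cP=\xi_1J+\hat P_\fc\,\mathcal U\hat P_\fc^\perp
$$
is $\beta$-coupling with $\beta=1/L$. Taylor's formula gives, uniformly in $Q$,
\begin{equation}\label{eq-taylor}
\E\,\dd(e^{\lambda\cP}\cdot Q)=\dd(Q)+\lambda^2g(Q)+\mathcal O(\lambda^3)\,,
\end{equation}
where $g$ is continuous and $g(\hat P_\fc)=\E\|\hat P_\fa\cP\hat P_\fc\|_2^2=q$. Apply Theorem~\ref{theo-main} with the blocks $\fa$ and $\fb$ merged. It shows that $\E\|Q_T-\hat P_\fc\|_2^2=2\,\E\tr(\hat P_\fc^\perp Q_T)=\mathcal O(\lambda^2)$ for large $T$. Since $\dd(\cR\cdot Q)\geq(1-\eta)\dd(Q)$, all large $T$ therefore satisfy
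$$
\E\,\dd(Q_{T+1})\geq(1-\eta)\,\E\,\dd(Q_T)+(q-o(1))\lambda^2\qquad(\lambda\to0)\,.
$$
This gives the lower bound in (i). The upper bound is Theorem~\ref{theo-main}.

\medskip
(ii) Take the same model with $q=1$, multiply $\cP$ by an independent $\{0,1\}$-valued variable of mean $3\beta$, and start at $Q_0=\hat P_\fa$. The subspace does not move as long as these variables vanish. Hence $\E\,\dd(Q_T)\geq(1-3\beta)^T\geq e^{-6\beta T}$.

Next, $1-\dd(\cR\cdot Q)\leq(1-\dd(Q))/(1-\eta)$. By \eqref{eq-taylor}, the numbers $m_n=1-\E\,\dd(Q_n)$ thus obey $m_{n+1}\leq m_n/(1-\eta)+C\lambda^2$ with a universal $C$. As $m_0=0$, this gives $\E\,\dd(Q_T)\geq1-C\lambda^2\eta^{-1}e^{2\eta T}$. The two lower bounds imply (ii).

\medskip
For (iii) and (iv), take $L_\fc=L_\fb=1$ and $L_\fa=2$, with $\kappa_1=1$ and $\kappa_2=\kappa_3=\sqrt{1-\eta}$. Start at $Q_0=e_3e_3^*$. For an orthonormal basis $p,p'$ of $\operatorname{Ran}\hat P_\fa$, consider
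$$
\cP=\tfrac12\big(\xi_1\,p'p^*+\omega\,e_1(p')^*+\xi_3\,e_1e_2^*\big)+\zeta\,e_1p^*\,,\qquad|\omega|=1\,,\quad|\zeta|^2=\beta\leq\tfrac14\,.
$$
Then $\|\cP\|\leq\|\cP\|_2\leq1$. If $\omega,\zeta,\xi_3$ are centered and mutually orthogonal in $L^2$, the law of $\cP$ is $\beta$-coupling. As $\cP^3=0$,
\begin{equation}\label{eq-nil}
e^{\lambda\cP}e_1=e_1\,,\qquad e^{\lambda\cP}p=p+\tfrac\lambda2\xi_1p'+\big(\lambda\zeta+\tfrac{\lambda^2}8\xi_1\omega\big)e_1\,.
\end{equation}

(iii) Choose $p=e_3$, $p'=e_4$, $\omega=\xi_2$ and $\zeta=-\frac\lambda8\xi_1\xi_2$. Then $\beta=\lambda^2/64$, and the last term in \eqref{eq-nil} vanishes. For $\kappa_4=0$, the vector $\cT_T\cdots\cT_1e_3$ is a non-zero multiple of $e_3\pm\frac\lambda2e_4\in\operatorname{Ran}\hat P_\fa$. There are only finitely many realizations up to time $T$. By continuity, $\dd(Q_T)\geq\frac12$ holds for all of them if $\kappa_4>0$ is small enough.

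\medskip
(iv) Let $\kappa_4=\kappa_3$, $\beta=\lambda^2/(128\eta)$ and $t_0=\lambda^2/(8\eta)\leq\frac18$. Suppose that the range of $\cR\cdot Q_{n-1}$ is spanned by $p+te^{i\varphi}e_1$, with a unit vector $p\in\operatorname{Ran}\hat P_\fa$ and $0\leq t\leq t_0$. This is true for $n=1$. Define $\cP_n$ with this $p$ and with
$$
\omega=-\xi_1e^{i\varphi}\,,\qquad\zeta=i\sqrt\beta\,\xi_2e^{i\varphi}\,.
$$
By \eqref{eq-nil}, the range of $Q_n$ is spanned by $\tilde p+be_1$, where $\tilde p\in\operatorname{Ran}\hat P_\fa$, $\|\tilde p\|\geq1$ and
$$
|b|^2=(t-\eta t_0)^2+\beta\lambda^2\leq(1-\eta)^2t_0^2+\tfrac12\eta t_0^2\leq(1-\eta)t_0^2\,.
$$
So $\dd(Q_n)\geq\frac{64}{65}$, and $\cR\cdot Q_n$ is again of the assumed form. Induction on $n$ completes the proof.
\epf

\section{Appendix: Lyapunov exponents}\label{app-lyap}

\pf{Corollary~\ref{coro-lyap}} Normalize $\kappa_{L_\fc}=1$. Let $\Phi_n$ and $\Phi_n'$ be frames of $Q_n$ and $\cR\cdot Q_n$. The norm of $\Lambda^q(\cT_N\cdots\cT_1)$ is at least the factor by which the product expands volume in $\operatorname{Ran}Q_0$. Therefore
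$$
\log\|\Lambda^q(\cT_N\cdots\cT_1)\|\geq\sum_{n=0}^{N-1}\Big[\tfrac12\log\det(\Phi_n^*\cR^2\Phi_n)+\log\big|\det\big((\Phi_n')^*e^{\lambda\cP_{n+1}}\Phi_n'\big)\big|\Big]\,.
$$
A $q\times q$ matrix $M$ with $\|M\|\leq\frac12$ satisfies $\log|\det(1+M)|\geq\operatorname{Re}\tr M-q\|M\|^2$. So the second term in the bracket has expectation at least $-2q\lambda^2$. For the first term, Jensen's inequality in an eigenbasis of $\Phi_n^*\cR^2\Phi_n$ gives
$$
\log\det(\Phi_n^*\cR^2\Phi_n)\geq\tr(YQ_n)\geq-\int_0^\ell\dd_{-s}(Q_n)\,ds\,,\qquad\ell=2\log\frac1{\kappa_L}\,.
$$
Put $s_0=2^{79}\lambda^2/\beta\leq1$. For $s\geq s_0$, Theorem~\ref{theo-main} applies with $\theta=1$ and $\eta=1-e^{-s}$, and gives $\limsup_n\E\,\dd_{-s}(Q_n)\leq2q\lambda^2(1+s^{-1})$. For $s<s_0$, use $\dd_{-s}\leq q$. By Fatou's lemma,
$$
\limsup_{n\to\infty}\ \E\int_0^\ell\dd_{-s}(Q_n)\,ds\leq q\Big(s_0+2\lambda^2\log\frac1{s_0}+4\lambda^2\ell\Big)\,.
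$$
Combining the three estimates proves the claim.
\epf

\begin{thebibliography}{GKTY}

\bibitem[AL]{AL} Z.~Allen-Zhu, Y.~Li, {\it First efficient convergence for streaming $k$-PCA: a global, gap-free, and near-optimal rate}, Proc.\ 58th IEEE FOCS (2017); arXiv:1607.07837.

\bibitem[AEV]{AEV} A.~Avila, A.~Eskin, M.~Viana, {\it Continuity of the Lyapunov exponents of random matrix products}, arXiv:2305.06009.

\bibitem[BSS]{BSS} J.~Batson, D.~A.~Spielman, N.~Srivastava, {\it Twice-Ramanujan sparsifiers}, SIAM J.\ Comput.\ {\bf 41} (2012), 1704--1721.

\bibitem[DDS]{DDS} J.~De~Moor, F.~Dorsch, H.~Schulz-Baldes, {\it Partially hyperbolic random dynamics on Grassmannians}, J.\ Math.\ Phys.\ {\bf 64} (2023), 082702; arXiv:2206.03444.

\bibitem[DS]{DS} F.~Dorsch, H.~Schulz-Baldes, {\it Random perturbations of hyperbolic dynamics}, Electron.\ J.\ Probab.\ {\bf 24} (2019), no.~89.

\bibitem[GKTY]{GKTY} A.~Gu, S.~Kumar, K.~Tian, C.~Yang, {\it Gap-free streaming PCA beyond rank-one updates: near-optimal rates and applications to differential privacy}, arXiv:2609.26508.

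\bibitem[HNW]{HNW} D.~Huang, J.~Niles-Weed, R.~Ward, {\it Streaming $k$-PCA: efficient guarantees for Oja's algorithm, beyond rank-one updates}, arXiv:2102.03646.

\end{thebibliography}

\end{document}
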